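\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\fh}{\mathfrak h}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\renewcommand{\AA}{\mathbb A}
\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\UU}{\mathbb U}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Rae}{\RR_{\mathrm{an},\exp}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Lie}{\operatorname{Lie}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Rk}[theorem]{Remark}

\begin{document}

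\title[Covering maps and differential constructibility]{A necessary and sufficient condition for the algebraicity of generalized logarithmic derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let an algebraic group $G$ act on a complex variety $Y$, and let $\pi:U \to X$ be a covering map presenting a variety $X$ as the quotient of a submanifold $U \subseteq Y$ by a subgroup of $G$. Scanlon proved that the composite $\chi$ of a generalized Schwarzian derivative with $\pi^{-1}$ is differential constructible if $\pi$ is definable, on a fundamental set, in an o-minimal structure. We replace this hypothesis by a necessary and sufficient one: along every algebraic curve in $X$, each $G$-invariant Zariski closed condition on the jet of $\pi^{-1}$ of order $\dim G$ holds either everywhere or at finitely many points. The proof uses no o-minimality, applies to every many-valued holomorphic map with monodromy in $G$, and produces $\chi$ of order at most $\dim G$. We show that the condition is automatic when $U$ is bounded or hyperbolically embedded. We also show that the o-minimal hypothesis holds exactly when $\pi^{-1}$ has regular singularities with monodromy eigenvalues of modulus one, and that it then holds in $\Rae$.
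\end{abstract}

\maketitle

\section{Introduction}

The modular function $\lambda$ presents $\PP^1 \smallsetminus \{0,1,\infty\}$ as a quotient of the upper half plane. Any two branches of its inverse differ by a M\"obius transformation, so the Schwarzian derivative of $\lambda^{-1}$ is single-valued. It is in fact a rational function, and to prove this one has to exclude essential singularities at three points. One may do so with $q$-expansions, or with the definability of $\lambda$ on a fundamental domain. One may also argue from much less, namely from the fact that $\lambda^{-1}$ takes its values in a disc. In this paper we determine how much is needed in general.

Let an algebraic group $G$ act on a complex variety $Y$, let $\Gamma < G(\CC)$ preserve a complex submanifold $U \subseteq Y$, and let $\pi:U \to X = \Gamma \backslash U$ be a covering map onto an algebraic variety. A \emph{generalized Schwarzian} is a differential constructible map $\widetilde{\chi}$ on $Y$ whose fibres are the orbits of the constant points of $G$. The operator $\chi = \widetilde{\chi} \circ \pi^{-1}$, called the \emph{generalized logarithmic derivative}, does not depend on the branch of $\pi^{-1}$. Scanlon's theorem \cite[Theorem 3.12]{Scanlon} says that $\chi$ is differential constructible when $\Gamma$ is discrete and Zariski dense and the restriction of $\pi$ to some set which surjects onto $X$ is definable in an o-minimal expansion of the real field. His proof rests on the Chow theorem of Peterzil and Starchenko \cite{PS}.

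Our main result, Theorem~\ref{main}, is that the following three statements are equivalent, with no hypothesis on $\pi$ or $\Gamma$.
\begin{itemize}
\item The operator $\chi$ is differential constructible.
\item The operator $\chi$ takes algebraic functions of one variable to algebraic functions.
\item Along each algebraic curve in $X$, the jet of $\pi^{-1}$ of order $\dim G$ lies in any given $G$-stable closed subvariety either always or finitely often.
\end{itemize}
When they hold, $\widetilde{\chi}$ and $\chi$ may be taken to have order at most $\dim G$. The inverse of $\pi$ may be replaced by any many-valued holomorphic map with monodromy in $G$. Since a discrete definable set is finite, Scanlon's theorem is a special case.

We then verify the criterion under hypotheses which involve no derivatives. It suffices that, near each puncture of each curve, the images of small circles shrink to points (Theorem~\ref{contract}). It also suffices that a branch over the slit disc meet each subvariety not containing it finitely often (Corollary~\ref{finite}). In particular, \emph{if $U$ is bounded in an affine open subset of $Y$, or hyperbolically embedded in a quasiprojective $Y$, then Scanlon's theorem holds with the o-minimal hypothesis deleted} (Theorem~\ref{bounded}). Finally, we identify the maps which satisfy that hypothesis in some o-minimal structure. They are those with regular singularities and local monodromy eigenvalues of modulus one, and all of them satisfy it in $\Rae$ (Theorem~\ref{definable}). Our criterion reaches further: it holds for coverings with non-unitary local monodromy or irregular singularities, which are definable in no o-minimal structure.

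Let us place these results among earlier ones. Mok, Pila and Tsimerman \cite{MPT} developed the differential equations for Shimura varieties. Pila and Scanlon \cite{PiSc} observed that the proof in \cite{Scanlon} applies to definable period maps, such as those of \cite{BKT}. Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN} put Scanlon's coverings in the framework of algebraic principal connections. These works start from definability or from an algebraic connection. When $G$ is trivial, our main theorem is essentially the known principle that algebraicity may be tested on curves; see \cite{Merker,JK}. The closest precedent for Theorem~\ref{definable} is the theorem of Bakker--Mullane \cite{BM} and Esnault--Kerz \cite{EK}: an algebraic flat vector bundle has $\Rae$-definable flat sections if and only if it is regular singular with unitary monodromy eigenvalues at infinity. We allow any o-minimal structure and any target $Y$, and we do not assume that a differential equation is given. Theorem~\ref{contract} is a version with monodromy of the extension theorems of Lehto--Virtanen \cite{LV} and Kwack \cite{Kwack}. Untwisting by a logarithm of the monodromy is the device of Deligne \cite{Deligne} and Schmid \cite{Schmid}.

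Section~\ref{prelim} fixes notation and states the results which we quote. The main theorem is proved in Section~\ref{mt}. Section~\ref{cusps} treats the behaviour at a puncture and characterizes definability. Section~\ref{examples} contains the application to bounded domains and examples which mark the limits of the results. Two questions are raised in Section~\ref{cq}.

\section{Preliminaries}
\label{prelim}

A \emph{variety} is a reduced separated scheme of finite type over $\CC$, which we identify with its set of complex points. All constructible maps are defined over $\CC$, and all differential fields contain $\CC$ among their constants. We write $\BB$ for the unit disc, $\BB^*$ for the punctured disc, $\fh$ for the upper half plane, and $\cM(B)$ for the field of meromorphic functions on a connected manifold $B$. Throughout, $G$ is an algebraic group, not necessarily linear or connected, acting on a variety $Y$.

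\subsection{Jet spaces}

Put $R_{m,n} = \CC[\epsilon_1,\ldots,\epsilon_n]/(\epsilon_1,\ldots,\epsilon_n)^{m+1}$. The jet scheme $J_{m,n}Y$ represents $A \mapsto Y(A \otimes R_{m,n})$ and inherits an action of $G$. A holomorphic map $a$ from a domain in $\CC^n$ to $Y$ has a jet $j^m_v a \in J_{m,n}Y$ at each point $v$. If $K$ is a field with $n$ commuting derivations, then $\nabla_m:Y(K) \to J_{m,n}Y(K)$ is given in affine coordinates by $a \mapsto (\partial^\alpha a/\alpha!)_{|\alpha| \leq m}$.

We fix constructible maps
$$\eta_{m,n}:J_{m,n}Y \longrightarrow \text{an affine space}$$
whose nonempty fibres are the $G$-orbits. They exist by Rosenlicht's theorem and noetherian induction (compare \cite[Lemma 3.10]{Scanlon}), and they have the same property over every algebraically closed extension of $\CC$. Each $G$-stable closed subvariety of $J_{m,n}Y$ has a dense open subset on which $\eta_{m,n}$ is regular. Passing to the union of its translates, we may take this subset to be $G$-stable.

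A holomorphic map $a$ from a connected manifold $B$ to a variety is an $\cM(B)$-point of that variety. For a constructible map $\beta$ we have $\beta(a)(v) = \beta(a(v))$ for $v$ outside a nowhere dense closed analytic subset of $B$.

\subsection{Differential algebra}

A map is \emph{differential constructible of order at most $m$} if it has the form $\beta \circ \nabla_m$ with $\beta$ constructible. Let $\UU$ be a differentially closed field with $n$ commuting derivations and constant field $\CC$. A \emph{generalized Schwarzian} is a differential constructible map $\widetilde{\chi}$ on $Y$ whose nonempty fibres in $Y(\UU)$ are the $G(\CC)$-orbits. Any two are interchangeable, for the following reason.

\begin{lem}
\label{factor}
If $\widetilde{\chi}$ is a generalized Schwarzian and $\beta$ is a $G(\CC)$-invariant differential constructible map on $Y$, then $\beta = \theta \circ \widetilde{\chi}$ for a differential constructible map $\theta$.
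\end{lem}

\begin{proof}
The pairs $(\widetilde{\chi}(a),\beta(a))$ form the graph of a function $\theta$ which is definable in $\UU$ over $\CC$. By quantifier elimination \cite{McGrail}, $\theta$ is differential constructible and the identity holds in all differential fields.
\end{proof}

\subsection{Group actions}

The results of this subsection and the next are not needed before Section~\ref{cusps}.

\begin{theorem}
\label{groups}
Let an algebraic group $H$ act on an irreducible variety $W$.
\begin{itemize}
\item[(a)] \textup{(Brion \cite[Theorems 1 and 2]{Brion})} Some $H$-stable dense open subset of $W$ has a normal projective equivariant completion.
\item[(b)] \textup{(Sumihiro \cite{Sumihiro})} If $H$ is connected and linear and $W$ is normal and quasiprojective, then $W$ embeds equivariantly in $\PP(E)$ for a finite dimensional representation $E$ of $H$.
\item[(c)] If the action is faithful and has a fixed point, then $H$ is linear.
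\end{itemize}
\end{theorem}

Part (c) holds because, if $p$ is fixed, then $H$ acts faithfully on $\mathcal{O}_{W,p}/\mathfrak{m}_p^k$ for large $k$.

\subsection{Complex analysis}

Besides the theorems of Montel and Picard, we use two extension theorems of E.~E.~Levi, for which see \cite{Siu}.

\begin{theorem}[Levi]
\label{levi}
Let $B$ be a domain in $\CC^{d-1}$ and let $u$ be meromorphic on $\BB^* \times B$. If $u(\cdot,w)$ extends meromorphically to $\BB$ for all $w$ in a dense open subset of $B$, then $u$ extends meromorphically to $\BB \times B$. Moreover, meromorphic functions on a manifold extend across analytic sets of codimension at least two.
\end{theorem}

We also use two standard consequences of Jensen's formula (see \cite{Garnett}). If $u \not\equiv -\infty$ is subharmonic and bounded above on $\fh$, then its Riesz measure satisfies the Blaschke condition
\begin{equation}
\label{blaschke}
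\int_\fh \frac{\Im z}{|z+i|^2}\, \Delta u < \infty .
\end{equation}
If $h \not\equiv 0$ is bounded and holomorphic on $\fh$, then $\log|h(x+iy)|$ is integrable against $dx/(1+x^2)$ for each $y>0$.

\section{Main theorem}
\label{mt}

We work with the following data.
\begin{itemize}
\item $G$ is an algebraic group of dimension $r$ acting on a variety $Y$.
\item $X$ is a smooth connected variety of dimension $d$, with universal cover $\widetilde{X}$.
\item $f:\widetilde{X} \to Y$ is a holomorphic map such that for each deck transformation $\delta$ there is some $g \in G$ with $f \circ \delta = g \cdot f$.
\item $n \geq 1$, and $\widetilde{\chi}$ is a generalized Schwarzian for $n$ derivations.
\end{itemize}

We regard $f$ as a many-valued map on $X$. Its pullback along a morphism from a smooth connected variety is a map of the same kind. For a holomorphic map $a$ from a ball in $\CC^n$ to $X$ we put
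$$\chi(a) := \widetilde{\chi}(f \circ a),$$
which does not depend on the branch. We call $\chi$ differential constructible if a single differential constructible map on $X$ agrees with it at all such $a$. The two then agree at all points of $X$ over fields of meromorphic functions, since such points are holomorphic on some ball.

\begin{Rk}
A covering $\pi:U \to X = \Gamma \backslash U$ as in the introduction gives such data. Take for $f$ a lift of $\widetilde{X} \to X$ to $U$. Then $f \circ \delta$ agrees at one point with $\gamma \cdot f$ for some $\gamma \in \Gamma$, and hence everywhere. In this case we write $f = \pi^{-1}$.
\end{Rk}

We first bound the order of a Schwarzian. In \cite[Proposition 3.9]{Scanlon} a sufficient order is obtained from the compactness theorem. Counting dimensions of prolonged orbits is classical at generic jets \cite[Chapter 5]{Olver}, \cite{KRV}; we need a statement valid at every point.

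\begin{prop}
\label{order}
Let $K$ be an algebraically closed differential field with constant field $\CC$, let $a,b \in Y(K)$, and let $m \geq r$. Then $\{ g \in G(K) : g \cdot \nabla_m a = \nabla_m b\}$ is the Zariski closure of $\{g \in G(\CC) : g \cdot a = b\}$. In particular, $\eta_{r,n} \circ \nabla_r$ is a generalized Schwarzian.
\end{prop}

\begin{proof}
Let $T_l \subseteq G_K$ be the closed subscheme defined by $g \cdot \nabla_l a = \nabla_l b$, and put $T_{-1} = G_K$. These form a descending chain, and we may assume that $T_r \neq \varnothing$. For $l \leq r$ the scheme $T_l$ is a coset of a subgroup scheme, so it is smooth and equidimensional. The $r+2$ numbers $\dim T_{-1},\ldots,\dim T_r$ lie between $0$ and $r$. Thus for some $l$ with $0 \leq l \leq r$ the scheme $T_l$ is a union of connected components of $T_{l-1}$.

Let the derivations of $K$ act on the structure sheaf of $G_K$, annihilating the functions defined over $\CC$. Let $h_j$ be coordinates on an affine open subset of $Y$ containing $b$. Near $T_0$, the ideal of $T_k$ is generated by the functions $\partial^\alpha(h_j(g \cdot a) - h_j(b))$ with $|\alpha| \leq k$. So the derivations carry the ideal of $T_{l-1}$ into that of $T_l$. These ideals agree near $T_l$, and therefore the ideal sheaf of $T_l$ is stable under the derivations.

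If $A$ is a complex vector space, then a $K$-subspace of $K \otimes A$ which is stable under the derivations is spanned by elements of $A$. (In finite dimension, differentiate its reduced echelon basis.) Hence $T_l$ is defined over $\CC$, and its complex points are dense in it. These points satisfy $g \cdot a = b$, and so they lie in every $T_k$. It follows that $T_m = T_l$, which proves the proposition.
\end{proof}

\begin{Rk}
For $n=1$ the bound is attained for every $r \geq 1$. Let the polynomials $p$ of degree less than $r$ act on $\AA^2$ by $(x,y) \mapsto (x,y+p(x))$. This group is transitive on the general fibre of $J_{r-1,1}\AA^2 \to J_{r-1,1}\AA^1$. So an invariant of order less than $r$ is independent of $y$ at differentially generic points, and it cannot separate orbits.
\end{Rk}

\begin{Def}
We say that $f$ \emph{passes the curve test} if, for every holomorphic germ $c:(\CC,0) \to X$ which is algebraic over $\CC(t)$, the point $\eta_{r,1}(\nabla_r(f \circ c))$ is algebraic over $\CC(t)$.
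\end{Def}

By Proposition~\ref{order} and Lemma~\ref{factor}, the points $\eta_{m,1}(\nabla_m(f \circ c))$ are then algebraic for all $m$. The property is inherited by pullbacks of $f$.

The curve test says nothing directly about derivatives transverse to the curve. The next lemma recovers them.

\begin{lem}
\label{trdeg}
Let $u_1,\ldots,u_s$ be holomorphic germs at the origin in variables $x \in \CC^d$ and $w \in \CC^r$. Suppose that for every polynomial map $p:\CC \to \CC^d$ with $p(0)=0$, the germs $\partial_t^l \big(u_j(p(t),w)\big)$, $l \geq 0$, generate a field of transcendence degree at most $k$ over $\CC(t)$. Then the germs $\partial_x^\alpha u_j$ generate a field of transcendence degree at most $k$ over $\CC(x)$.
\end{lem}

\begin{proof}
Fix $\ell$ and take variables $\xi = (\xi_0,\ldots,\xi_\ell)$ with each $\xi_l \in \CC^d$. For $l \leq \ell$, let $b_{j,l}(\xi,w)$ be the coefficient of $\epsilon^l$ in $u_j(\xi_0 + \xi_1\epsilon + \cdots + \xi_\ell \epsilon^\ell,w)$. It lies in the integral domain $\CC\{\xi_0,w\}[\xi_1,\ldots,\xi_\ell]$. We claim that any tuple $b$ of $k+1$ of these coefficients is algebraically dependent over $\CC(\xi)$.

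For $\sigma = (\sigma_1,\ldots,\sigma_{\ell+1})$ put $p_\sigma(t) = \sum \sigma_l t^l$, and let $\xi(t,\sigma)$ list the first $\ell+1$ Taylor coefficients of $p_\sigma$ at $t$. For $t \neq 0$ the map $\sigma \mapsto \xi(t,\sigma)$ is a linear isomorphism, by Hermite interpolation. We have
$$b_{j,l}(\xi(t,\sigma),w) = \tfrac{1}{l!}\, \partial_t^l \big(u_j(p_\sigma(t),w)\big) \in k_0[\sigma][[t,w]],$$
where $k_0 \subseteq \CC$ is the countable field generated by the Taylor coefficients of the $u_j$. Choose $\sigma^0$ with coordinates algebraically independent over $k_0$. By hypothesis, finitely many monomials in $t$ and $b(\xi(t,\sigma^0),w)$ are linearly dependent over $\CC$. They are power series over $k_0(\sigma^0)$, so they are dependent over that field. Clearing denominators gives a nonzero polynomial $Q$ over $k_0$ such that
$$Q\big(t,\sigma,b(\xi(t,\sigma),w)\big) = 0$$
at $\sigma = \sigma^0$, and therefore identically in $\sigma$. Fix a small $t \neq 0$ for which $Q(t,\cdot,\cdot) \neq 0$ and express $\sigma$ in terms of $\xi$. This proves the claim.

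The dependence survives any specialization of $\xi_1,\ldots,\xi_\ell$ to complex values. Indeed, we may specialize one scalar variable at a time, after first dividing the relation by the highest power of the corresponding linear factor which divides it.

Given $m \geq 1$, put $a_i = (m+1)^{d+1} + (m+1)^i$ for $1 \leq i \leq d$. Suppose that $\alpha,\beta$ are multi-indices with $|\alpha| \leq m$ and $a \cdot \alpha = a \cdot \beta$. Comparing sizes gives $|\beta| \leq m$, and comparing digits in base $m+1$ then gives $\alpha = \beta$. Take $\ell \geq m a_d$ and specialize $\xi_1 \epsilon + \cdots + \xi_\ell\epsilon^\ell$ to $(\epsilon^{a_1},\ldots,\epsilon^{a_d})$. For $|\alpha| \leq m$ the coefficient $b_{j,a \cdot \alpha}$ becomes $\partial_x^\alpha u_j(\xi_0,w)/\alpha!$. Hence any $k+1$ of these derivatives are dependent over $\CC(\xi_0)$.
\end{proof}

For the next two statements, assume that $x:X \to \AA^d$ is an \'etale map. The derivations $\partial/\partial x_i$ make $M := \cM(\widetilde{X})$ a differential field with constants $\CC$, and $f \in Y(M)$. The point
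$$\omega_m := \eta_{m,d}(\nabla_m f)$$
is invariant under deck transformations, so its coordinates are meromorphic functions on $X$. Let $S \leq G$ be the pointwise stabilizer of $f(\widetilde{X})$. By Proposition~\ref{order}, the stabilizer of $\nabla_m f$ in $G(M^\alg)$ is $S(M^\alg)$ for all $m \geq r$.

\begin{lem}
\label{rational}
If $f$ passes the curve test, then $\omega_m$ is a rational map on $X$ for every $m \geq r$.
\end{lem}

\begin{proof}
Put $k = \dim G/S$. Work near a point of $\widetilde{X}$, at which we may assume that $x$ vanishes. Let $w \mapsto g(w)$ be a holomorphic chart of $G$ at the identity, let $h_j$ be affine coordinates on $Y$ near $f(0)$, and set $u_j(x,w) = h_j(g(w) \cdot f(x))$.

For a polynomial map $p$ with $p(0)=0$, the germ $c = x^{-1} \circ p$ is algebraic. The point $g(w) \cdot \nabla_l(f \circ c)$ lies in the orbit of $\nabla_l(f \circ c)$. This orbit has dimension at most $k$, because $S$ fixes $f \circ c$. By the curve test it is a fibre of $\eta_{l,1}$ defined over $\CC(t)^\alg$. Thus the hypothesis of Lemma~\ref{trdeg} holds, and the field
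$$L := \CC\big(x,\, g(w) \cdot \nabla_m f\big)$$
has transcendence degree at most $k$ over $\CC(x)$.

On the other hand, $g(w)$ is a generic point of the identity component of $G$ over $M$. So $g(w) \cdot \nabla_m f$ has transcendence degree $k$ over $M$, and hence at least $k$ over the subfield $\CC(x,\omega_m)$. This subfield is contained in $L$, since $\omega_m = \eta_{m,d}(g(w) \cdot \nabla_m f)$. It follows that $\omega_m$ is algebraic over $\CC(x)$.

Finally, a meromorphic function on $X$ which is algebraic over $\CC(X)$ is rational. Indeed, its minimal polynomial defines a connected finite \'etale cover of a dense open subset of $X$, and this cover has a section.
\end{proof}

So far we know the orbit of $j^r_v f$ only for $v$ outside an analytic subset of $X$, which might be transcendental. We remove it by an argument with ordinary differential equations.

\begin{prop}
\label{spread}
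If $f$ passes the curve test, then there is a dense Zariski open set $X^0 \subseteq X$ on which $\omega_r$ is regular and such that $\eta_{r,d}(j^r_v f) = \omega_r(v)$ for every $v \in X^0$.
\end{prop}

\begin{proof}
Choose $X^0$ on which $\omega_r$ and $\omega_{r+1}$ are regular, and for $m = r,r+1$ put
$$P_m := \{ (v,\zeta) \in X^0 \times J_{m,d}Y : \eta_{m,d}(\zeta) = \omega_m(v) \}.$$
Over $M^\alg$, the generic fibre of the constructible set $P_m$ is the orbit of $\nabla_m f$. Both orbits are copies of $G/S$, and truncation is an isomorphism between them. After shrinking $X^0$ we may therefore assume that $P_r$ and $P_{r+1}$ are locally closed subvarieties, smooth and surjective over $X^0$, and that truncation $P_{r+1} \to P_r$ is an isomorphism. Each fibre of $P_r \to X^0$ is a single orbit.

Total differentiation in the $i$th variable is a $G$-equivariant morphism $D_i$ from $J_{r+1,d}Y$ to the tangent scheme of $J_{r,d}Y$. Through $P_r \cong P_{r+1}$, the pair $(\partial/\partial x_i,D_i)$ defines a $G$-invariant algebraic field $\theta_i$ of tangent vectors to $X^0 \times J_{r,d}Y$ along $P_r$.

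Let $v_0 \in X^0$, and choose a branch of $f$ on a coordinate ball $B \subseteq X^0$ about $v_0$. For $v$ outside a nowhere dense closed analytic set $\Sigma \subseteq B$ we have $(v,j^m_v f) \in P_m$ for both values of $m$. Over $B \smallsetminus \Sigma$, the sections $v \mapsto (v,g \cdot j^r_v f)$ with $g \in G$ fill out $P_r$, and their derivatives are the $\theta_i$. By continuity, the $\theta_i$ are tangent to the manifold $P_r$ over all of $B$.

Choose a line $v_\tau = v_0 + \tau u$ not contained in $\Sigma$. The vector field $\sum u_i \theta_i$ has an integral curve $\tau \mapsto (v_\tau,\zeta_\tau)$ in $P_r$, defined on a disc about $0$. Pick $\tau_1$ in this disc with $v_{\tau_1} \notin \Sigma$, and $g \in G$ with $g \cdot \zeta_{\tau_1} = j^r_{v_{\tau_1}} f$. By uniqueness of integral curves, $g \cdot \zeta_\tau = j^r_{v_\tau} f$ for $\tau$ near $\tau_1$. Both sides are holomorphic on the whole disc, so they agree at $\tau = 0$. Thus $(v_0,j^r_{v_0}f) \in P_r$.
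\end{proof}

We can now prove the main theorem.

\begin{theorem}
\label{main}
For the data fixed at the beginning of this section, the following are equivalent.
\begin{enumerate}
\item The operator $\chi = \widetilde{\chi} \circ f$ is differential constructible.
\item The map $f$ passes the curve test.
\item For every smooth connected algebraic curve $C$ with an \'etale map $t:C \to \AA^1$, every morphism $c:C \to X$, and every $G$-stable closed subvariety $V \subseteq J_{r,1}Y$, the set
$$\{ v \in C : j^r_v(f \circ c) \in V \}$$
is finite or equal to $C$. Here jets are taken in the coordinate $t$.
\end{enumerate}
If these conditions hold and $\widetilde{\chi} = \eta_{r,n} \circ \nabla_r$, then $\chi$ has order at most $r = \dim G$.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Regard an algebraic germ $c$ as a function of the first of $n$ variables. The map $\eta_{r,1} \circ \nabla_r$, formed with the first derivation, is $G(\CC)$-invariant. By Lemma~\ref{factor} and (1), the point $\eta_{r,1}(\nabla_r(f \circ c))$ is the value at $c$ of a differential constructible map. So it is defined over the differential field generated by $c$, which is algebraic over $\CC(t)$.

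(2)$\Rightarrow$(1). By Lemma~\ref{factor} we may take $\widetilde{\chi} = \eta_{r,n} \circ \nabla_r$. Apply Proposition~\ref{spread} to a dense open subset of $X$ with \'etale coordinates $x$, obtaining $X^0$. A jet $\xi \in J_{r,n}X^0$ at $v$, written in the coordinates $x-x(v)$, may be substituted into any $\zeta \in J_{r,d}Y$. The result $\zeta \circ \xi \in J_{r,n}Y$ depends algebraically on $(\zeta,\xi)$ and equivariantly on $\zeta$. Hence
$$\chi_r(\xi) := \eta_{r,n}(\zeta \circ \xi) \quad \text{for any $\zeta$ with } \eta_{r,d}(\zeta) = \omega_r(v)$$
is a well-defined constructible map on $J_{r,n}X^0$. By Proposition~\ref{spread} we may take $\zeta = j^r_v f$. So for every holomorphic map $a$ into $X^0$ and every point $u$ of its domain,
\begin{equation}
\label{pointwise}
\chi_r(j^r_u a) = \eta_{r,n}\big(j^r_u(f \circ a)\big).
\end{equation}

The restriction of $f$ to any smooth connected subvariety passes the curve test. By induction on dimension, $X$ is a finite disjoint union of smooth locally closed subvarieties $X_i$, each with a constructible map on $J_{r,n}X_i$ satisfying \eqref{pointwise}. The sets $J_{r,n}X_i$ are disjoint in $J_{r,n}X$. Combine these maps and extend by zero to obtain a constructible map $\chi_r$ on $J_{r,n}X$. A holomorphic map $a$ from a ball to $X$ sends a dense open set into a single $X_i$, namely the one containing the generic point of the Zariski closure of its image. Therefore $\chi(a) = \chi_r(\nabla_r a)$. This proves (1) and the bound on the order.

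(2)$\Rightarrow$(3). Apply Proposition~\ref{spread} to $f \circ c$ on $C$. It shows that $v \mapsto \eta_{r,1}(j^r_v(f \circ c))$ is a constructible map. Since $V$ is the preimage of the constructible set $\eta_{r,1}(V)$, the set in (3) is finite or cofinite. It is also closed.

(3)$\Rightarrow$(2). After a small change of base point, every algebraic germ has the form $c \circ t^{-1}$ with $C,t,c$ as in (3). Let $V_0$ be the smallest $G$-stable closed subvariety containing all the jets $j^r_v(f \circ c)$. Let $V_1 \subsetneq V_0$ be a $G$-stable closed subvariety such that $\eta_{r,1}$ is regular on $V_0 \smallsetminus V_1$. By (3), only finitely many $v$ have their jet in $V_1$. For each coordinate $h$ of $\eta_{r,1}$ and each $b \in \CC$, the set $V_1 \cup \{\zeta \in V_0 : h(\zeta) = b\}$ is closed and $G$-stable. So the function $v \mapsto h(j^r_v(f \circ c))$ is holomorphic off a finite set, and it is either constant or takes each value finitely often. By Picard's theorem it has no essential singularity, and so it is rational.
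\end{proof}

Let us explain how Theorem~\ref{main} contains Scanlon's theorem. For the basic facts about o-minimality we refer to \cite{vdD}.

\begin{Def}
A \emph{branch} of $f$ on a set $A \subseteq X$ is the composite of $f$ with a continuous section $A \to \widetilde{X}$. We say that $f$ is \emph{definable} in an o-minimal expansion of the real field if $X$ is a finite union of definable sets on each of which $f$ has a definable branch.
\end{Def}

\begin{Rk}
\label{branches}
For $f = \pi^{-1}$ this is Scanlon's hypothesis. Suppose that $\pi$ is definable on a set $F$ with $\pi(F) = X$. A definable section $X \to F$ is continuous on the cells of a finite decomposition, and on each cell it is a translate of a branch by an element of $\Gamma$. Conversely, one may take for $F$ the union of the images of the branches.

If $f$ is definable, then so is $f \circ \tilde{c}$ for every continuous lift $\tilde{c}$ of a continuous definable map $c$ into $X$, because two lifts on a connected set differ by a deck transformation. Now cover the curve $C$ in (3) by finitely many simply connected semialgebraic open sets. On these the branches of $f \circ c$ and their derivatives are definable. The set in (3) is thus both definable and analytic, so it is finite or equal to $C$.
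\end{Rk}

\section{Towards a theory of cusps}
\label{cusps}

Let $c:C \to X$ be a morphism from a smooth connected curve. Let $q$ be a rational function on $C$ which maps a punctured neighbourhood of a point at infinity biholomorphically onto $\BB^*$ and vanishes at that point. Writing $q = e^{2\pi i z}$ and lifting $f \circ c$, we obtain a holomorphic map
$$\phi:\fh \to Y \quad \text{with} \quad \phi(z+1) = \gamma \cdot \phi(z) \text{ for some } \gamma \in G.$$
We call such a map a \emph{cusp} of $f$.

Let $Y_\phi$ be the Zariski closure of $\phi(\fh)$, an irreducible variety. The Zariski closure of the group generated by $\gamma$ acts on $Y_\phi$. Let $H = H_\phi$ be its quotient by the kernel of this action. Since $H$ is commutative, there are an integer $\nu \geq 1$ and $N \in \Lie H$ with $\exp(\nu N) = \gamma^\nu$ in $H$. Then
$$\phi(z) = \exp(zN) \cdot \psi(s), \qquad s = e^{2\pi i z/\nu},$$
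for a holomorphic map $\psi:\BB^* \to Y_\phi$.

\begin{Def}
The cusp $\phi$ is \emph{regular} if $H$ is linear and $\psi$ is meromorphic at $0$, that is, $\psi$ is a point of $Y$ over the field $\CC(\{s\})$ of convergent Laurent series. It is \emph{unitary} if, in addition, the eigenvalues of $\gamma$ in a faithful representation of $H$ have modulus one.
\end{Def}

The choice of $(\nu,N)$ is irrelevant. We may replace $\nu$ by a multiple, and if $H$ is linear and $N,N'$ are two choices for the same $\nu$, then $\exp(z(N-N'))$ is a cocharacter of $H$ evaluated at $s$.

\begin{prop}
\label{regular}
If every cusp of $f$ is regular, then $\chi$ is differential constructible.
\end{prop}

\begin{proof}
Let $C,t,c$ be as in Theorem~\ref{main}(3), and let $\phi$ be a cusp at a point at infinity of $C$. The field $\CC(\{s\})$ is stable under $d/dt$ and contains $dz/dt$. We have
$$\nabla_r \phi = \exp(zN) \cdot \Big( \exp\Big( \sum_{l=1}^r \frac{d^l z}{dt^l}\frac{\epsilon^l}{l!} N \Big) \cdot \nabla_r \psi \Big).$$
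As $\epsilon$ is nilpotent, the jet in the large parentheses is defined over $\CC(\{s\})$. The first factor does not change the $G$-orbit. So $\eta_{r,1}(\nabla_r(f \circ c))$ is meromorphic at every point at infinity, and hence rational. Thus $f$ passes the curve test.
\end{proof}

To prove regularity we pass to a \emph{model} of $Y_\phi$. By this we mean a normal quasiprojective $H$-variety $W$ which shares an $H$-stable dense open subset with $Y_\phi$ and to which $\phi$ lifts holomorphically. A projective model exists by Theorem~\ref{groups}(a). If $Y$ is quasiprojective, then the normalization of $Y_\phi$ is also a model. Since $\psi$ meets the common open subset, its meromorphy may be checked in any model.

Suppose that $\gamma$ fixes a point of a model $W$. Then $H$ is linear by Theorem~\ref{groups}(c). Replacing $\phi(z)$ by $\phi(\nu z)$, we may assume that $H$ is connected, $\gamma = \exp N$ and $s=q$. By Theorem~\ref{groups}(b), we may embed $W$ equivariantly in some $\PP(E)$, and we may assume that it spans $\PP(E)$. We call this procedure \emph{linearizing}. Since $H$ embeds in $\PGL(E)$, the condition on eigenvalues in the definition of a unitary cusp says that all eigenvalues of $\gamma$ on $E$ have the same modulus.

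\begin{Def}
The cusp $\phi$ \emph{contracts} if every sequence $y_k \to +\infty$ has a subsequence along which the arcs $\phi(iy_k+[0,1])$ converge to a single point. It \emph{contracts uniformly} if the same holds for the arcs $\phi(z_k+[0,1])$ whenever $\Im z_k \to +\infty$.
\end{Def}

The limit point is fixed by $\gamma$, so $[0,1]$ may be replaced by any longer bounded interval. For a projective target, contraction says that the diameter of the image of one turn around $|q|=\rho$ tends to $0$ with $\rho$. As in Kwack's extension theorem \cite{Kwack}, the proof of the next result depends on a winding number.

\begin{theorem}
\label{contract}
If $\phi$ contracts in a model, or in $Y$ with $Y$ quasiprojective, then $\phi$ is regular. If it contracts uniformly there, then it is unitary.
\end{theorem}

\begin{proof}
Normalization is a finite map and the arcs are connected, so both kinds of contraction lift to the normalization. We may therefore work in a model. It has a fixed point, and we linearize. Line bundles on $\BB^*$ are trivial, so $\psi$ lifts to a holomorphic map $\Psi:\BB^* \to E \smallsetminus \{0\}$. Then $\Phi(z) = \exp(zN)\Psi(q)$ lifts $\phi$ and satisfies $\Phi(z+1) = \gamma\Phi(z)$. Let $\Phi_j$ be its coordinates and put $\|\Phi\| = \max |\Phi_j|$.

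Let $I(y)$ be the set of $j$ such that $|\Phi_j| > \frac14 \|\Phi\|$ on the segment $iy+[0,1]$. For $j \in I(y)$, let $\vartheta_j(y)$ be the change in the argument of $\Phi_j$ along the segment. Let $\Theta \subseteq \RR$ be the set of all arguments of eigenvalues of $\gamma$, a finite union of cosets of $2\pi\ZZ$. Choose $\delta>0$ so that distinct points of $\Theta$ are more than $3\delta$ apart. We claim that for all large $y$:
\begin{itemize}
\item[(i)] each function $|\Phi_j|/\|\Phi\|$ oscillates by less than $\frac14$ on the segment;
\item[(ii)] some $\vartheta(y) \in \Theta$ satisfies $|\vartheta_j(y) - \vartheta(y)| < \delta$ for all $j \in I(y)$.
\end{itemize}
It suffices to check this along a sequence for which $I(y) = I$ is constant and the arcs converge to a point $[v]$. Then (i) is clear. We have $\gamma v = \lambda v$ for some $\lambda$, and $v_j \neq 0$ for $j \in I$. For $j,l \in I$, the ratio $\Phi_j(iy+1)/\Phi_j(iy)$ tends to $\lambda$, while $\Phi_j/\Phi_l$ tends to $v_j/v_l$ uniformly on the segment, so that $\vartheta_j - \vartheta_l \to 0$. This gives (ii).

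By (i), the set $I(y)$ is nonempty. The condition $j \in I(y)$ is open in $y$, and $\vartheta_j$ is continuous where it holds. So $\vartheta(y)$ is locally constant for large $y$, hence constant. Thus the $\vartheta_j(y)$ are bounded.

Put $\mu_j(y) = \int_0^1 \log|\Phi_j(x+iy)|\,dx$, an upper semicontinuous function, and $\mu = \max_j \mu_j$. For $j \in I(y)$, the Cauchy--Riemann equations give $\mu_j'(y) = -\vartheta_j(y)$. By (i), some $l$ has $|\Phi_l| > \frac34\|\Phi\|$ on the segment. If $\mu_j(y) = \mu(y)$, then $|\Phi_j| \geq |\Phi_l|$ somewhere on the segment, and so $j \in I(y)$ by (i). Hence $\mu$ is locally a maximum of functions with uniformly bounded derivatives, and
$$\int_0^1 \log \|\Phi(x+iy)\|\,dx \leq \mu(y) + \log \tfrac43 \leq O(y).$$
The same upper bound holds for $\Psi = \exp(-zN)\Phi$.

Let $u \not\equiv 0$ be a linear combination of the coordinates of $\Psi$. By Jensen's formula, the mean of $\log|u|$ over $|q| = e^{-2\pi y}$ is a convex function of $y$ whose slope jumps by at least $2\pi$ at each circle containing a zero. It is bounded above by $O(y)$, so $u$ has finitely many zeros near $q=0$. By Picard's theorem, the ratios of the coordinates of $\Psi$ are meromorphic at $0$. Hence $\phi$ is regular.

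Now suppose that the contraction is uniform. Write $v = \sum v_\lambda$ for the decomposition into generalized eigenvectors of $\gamma$. The open sets
$$\Omega_\lambda = \{[v] : \|v_\lambda\| > \|v_{\lambda'}\| \text{ for all } \lambda' \neq \lambda\}$$
are disjoint and cover the fixed locus of $\gamma$ in $\PP(E)$. For large $T$, the connected set $\phi(\{\Im z > T\})$ therefore lies in a single $\Omega_\lambda$. This set is stable under $\gamma^k$ for all $k \in \ZZ$. Letting $k \to \pm\infty$, we see that its points have $v_{\lambda'} = 0$ whenever $|\lambda'| \neq |\lambda|$. Since it spans $\PP(E)$, all eigenvalues have the same modulus.
\end{proof}

\begin{cor}
\label{finite}
Suppose that for each proper closed subvariety $V \subsetneq Y_\phi$ there are only finitely many $z$ with $0 \leq \Re z < 1$, $\Im z \geq 1$ and $\phi(z) \in V$. Then $\phi$ contracts in every projective model, and so it is regular.
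\end{cor}

\begin{proof}
Translating $V$ by powers of $\gamma$ extends the hypothesis to every vertical half strip of finite width. If $h$ is a nonconstant rational function on $Y_\phi$, then $h \circ \phi$ takes the values $0,1,\infty$ finitely often in each such half strip. By Montel's theorem, the functions $h(\phi(z+iy_k))$ have a subsequence converging locally uniformly on $\CC$ in the spherical metric. By the theorems of Hurwitz and Picard, the limit is constant. Given a projective model, pass to a subsequence on which the same homogeneous coordinate is largest at $\phi(iy_k)$, and apply this to the ratios of the other coordinates to that one.
\end{proof}

We turn to definability. Let $\cN$ be the field of functions which are quotients of two bounded holomorphic functions on some half plane $\Im z > T$. A cusp has \emph{bounded type} if it is an $\cN$-point of $Y$, that is, if its coordinates in an affine chart meeting its image belong to $\cN$.

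\begin{theorem}
\label{definable}
The following are equivalent.
\begin{enumerate}
\item The map $f$ is definable in some o-minimal expansion of the real field.
\item The map $f$ is definable in $\Rae$.
\item Every cusp of $f$ is unitary.
\item Every cusp of $f$ has bounded type.
\end{enumerate}
\end{theorem}

\begin{proof}
As $\Rae$ is o-minimal, (2) implies (1). We shall twice use the following construction for a linearized cusp. Given eigenvalues $\lambda,\lambda'$ of $\gamma$ on $E$, choose linear forms on $E$ which are eigenvectors for the commutative group $H$ and which composition with $\gamma$ multiplies by $\lambda$ and $\lambda'$. Their ratio $h$ is a nonzero rational function on $W$, and
\begin{equation}
\label{eigen}
h(\phi(z)) = e^{\beta z}\, h(\psi(q)) \quad \text{with} \quad e^\beta = \lambda/\lambda'.
\end{equation}

(1)$\Rightarrow$(3). By Remark~\ref{branches}, the restriction of a cusp $\phi$ to $0 \leq \Re z<1$ is a definable function of $q$. The preimage of a proper closed subvariety of $Y_\phi$ is discrete and definable, hence finite. By Corollary~\ref{finite}, the cusp is regular and may be linearized. Since $h \circ \psi$ is meromorphic at $0$, the argument of \eqref{eigen} at $z = iy$ is $y \Re \beta + O(1)$. If $\Re \beta \neq 0$, then the real part of $h(\phi(iy))$ changes sign infinitely often, contrary to o-minimality. So $|\lambda| = |\lambda'|$.

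(3)$\Rightarrow$(4). The field $\cN$ contains $z$, the functions $e^{iaz}$ for real $a$, and $\CC(\{s\})$. For a unitary cusp the eigenvalues of $N$ are purely imaginary. So $\exp(zN)$ and $\psi$ are $\cN$-points, and hence so is $\phi$.

(4)$\Rightarrow$(3). Take a projective model $W$. After a vertical translation, $\phi$ is given on $\fh$ by bounded holomorphic homogeneous coordinates $\Phi_j$. The Riesz measure of $\log \sum |\Phi_j|^2$ dominates a positive multiple of the pullback of the Fubini--Study area form, and it satisfies \eqref{blaschke}. Since $\sum_{a,b \geq 1} b/(a^2+b^2)$ diverges, there are unit squares in $\fh$ of arbitrarily small area for this form. By the Cauchy--Schwarz inequality, there are horizontal unit segments with arbitrarily short images. The endpoints of such an image are a point and its translate by $\gamma$. As $W$ is compact, $\gamma$ has a fixed point, and we linearize.

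The function \eqref{eigen} is a nonzero element of $\cN$. So the logarithm of its modulus is integrable against $dx/(1+x^2)$ on high horizontal lines. As $h \circ \psi$ is periodic in $z$, this forces $\Re\beta = 0$. Thus all eigenvalues have the same modulus, and $\psi = \exp(-zN) \cdot \phi$ is an $\cN$-point. Let $u$ be a nonconstant affine coordinate of $\psi$ and let $b \in \CC$. After a vertical translation, the zeros of the periodic function $u-b$ satisfy \eqref{blaschke}. The sum $\sum_{k \in \ZZ} \Im z/|z+k+i|^2$ is bounded below by a positive constant for $\Im z \geq 1$. So $u-b$ has finitely many zeros near $q=0$, and $u$ is meromorphic there by Picard's theorem.

(3)$\Rightarrow$(2). Replace $Y$ by the Zariski closure of $f(\widetilde{X})$, and $G$ by the quotient of its stabilizer which acts faithfully. This does not change the groups $H_\phi$, and the monodromy becomes a homomorphism. Let $\overline{X}$ be a smooth completion of $X$ with simple normal crossing boundary. Near any point of $\overline{X}$ there are rational functions $q_1,\ldots,q_d$ identifying a neighbourhood with $\BB^d$ and its intersection with $X$ with $(\BB^*)^k \times \BB^{d-k}$. For $j \leq k$ write $q_j = e^{2\pi i z_j}$. Let $\gamma_j$ be the monodromy of $z_j \mapsto z_j+1$, and let $G_j$ be the Zariski closure of the group it generates. The groups $G_j$ commute with one another.

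Fixing all variables but $z_j$ gives a cusp $\phi$. The images of these cusps together are Zariski dense in $Y$, so the kernels of the maps $G_j \to H_\phi$ have trivial intersection. By noetherianity, $G_j$ embeds in a finite product of the groups $H_\phi$. Therefore $G_j$ is linear and the eigenvalues of $\gamma_j$ have modulus one. Choose $\nu$ and $N_j \in \Lie G_j$ with $\exp(\nu N_j) = \gamma_j^\nu$. With $s_j = e^{2\pi i z_j/\nu}$ we have
$$f = \exp(z_1N_1) \cdots \exp(z_kN_k) \cdot \psi(s_1,\ldots,s_k,q_{k+1},\ldots,q_d),$$
where $\psi$ is holomorphic on $(\BB^*)^k \times \BB^{d-k}$. By (3), $\psi$ is meromorphic at the centre of each punctured coordinate disc. By Theorem~\ref{levi}, its coordinates in an affine chart meeting its image extend meromorphically, first across the smooth part of $s_1 \cdots s_k = 0$ and then to $\BB^d$.

We finish as in \cite{BKT,BM}. On a smaller polydisc these coordinates are definable in $\RR_{\mathrm{an}}$. So is $\psi$, because its graph is the closure of the part lying in the affine chart. The eigenvalues of $N_j$ are purely imaginary, so on a sector $s_j$ and $\exp(z_jN_j)$ are $\Rae$-definable functions of $q_j$. Thus $f$ has definable branches on small products of open sectors and discs. By compactness of $\overline{X}$, finitely many of these cover $X$.
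\end{proof}

\begin{Rk}
For $f=\pi^{-1}$, the last step gives a definable set $F$ which is open in $U$. If $Y = G = \operatorname{GL}_m$ and $f$ is a fundamental matrix of a flat connection, then the equivalence of (2) and (3) is the theorem of \cite{BM,EK}. The necessity of (3) is proved in \cite{EK} by multisummation in an o-minimal expansion of $\Rae$. The argument above needs no auxiliary structure, which is why it applies to all o-minimal structures.
\end{Rk}

\section{Some covering maps and their generalized logarithmic derivatives}
\label{examples}

\subsection{Bounded and hyperbolically embedded domains}

Call a subset $\Omega \subseteq Y$ \emph{hyperbolically embedded} if every sequence of holomorphic maps $\BB \to Y$ with images in $\Omega$ has a subsequence converging locally uniformly to a map into $Y$. For relatively compact complex subspaces this is the usual notion. The complement of $2m+1$ hyperplanes in general position in $\PP^m$ is an example \cite{Kobayashi}.

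\begin{theorem}
\label{bounded}
Suppose that $f(\widetilde{X})$ is a bounded subset of an affine open subset of $Y$, or that $Y$ is quasiprojective and $f(\widetilde{X})$ is hyperbolically embedded in $Y$. Then $f$ is definable in $\Rae$ and $\chi$ is differential constructible. In particular, this holds for $f=\pi^{-1}$ whenever $U$ has one of these two properties.
\end{theorem}

\begin{proof}
In the first case every cusp has bounded type. In the second, let $\phi$ be a cusp and let $\Im z_k \to \infty$. A subsequence of the maps $u \mapsto \phi(z_k + u \Im z_k)$ converges locally uniformly on $\BB$. Along it, the arcs $\phi(z_k+[0,1])$ converge to a point. So $\phi$ is unitary by Theorem~\ref{contract}. In both cases, apply Theorem~\ref{definable} and Proposition~\ref{regular}.
\end{proof}

The theorem assumes no homogeneity of $U$, no regularity of its boundary, and nothing about $\Gamma$ or about the algebraic structure chosen on $X$. For arithmetic varieties and for finite volume ball quotients, definability was proved in \cite{KUY} and \cite{BU} from the structure of the cusps. Those results give the further information that the fundamental set may be taken to be semialgebraic.

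\subsection{Coverings definable in no o-minimal structure}

Let $X_0 = \PP^1 \smallsetminus \{0,1,\infty\}$, and let $\Lambda < \PGL_2(\CC)$ be the deck group of $\lambda:\fh \to X_0$. For traceless $2 \times 2$ matrices $A_1$ and $A_\infty$, put
$$A(x) = \frac{\operatorname{diag}(i,-i)}{x} + \frac{A_1}{x-1} + A_\infty .$$
Let $\Xi:\fh \to \operatorname{SL}_2(\CC)$ solve $d\Xi = \Xi A(\lambda)\,d\lambda$, so that $\Xi \circ \delta = \rho(\delta)\Xi$ for a representation $\rho$ of $\Lambda$. Take
$$G = \PGL_2 \times \PGL_2, \qquad Y = \PP^1 \times \PP^1, \qquad U = \fh \times \PP^1, \qquad X = X_0 \times \PP^1 .$$
Let $\Gamma$ be the graph of $\rho$, and set $\pi(\tau,v) = (\lambda(\tau),\Xi(\tau)^{-1}v)$. Then $U$ is open, $\Gamma$ is discrete, and $\pi$ is a covering map with $X = \Gamma \backslash U$. For general $A_1$ and $A_\infty = 0$, the representation $\rho$ is that of a general hypergeometric equation with the given exponents at $0$, and its image is Zariski dense. This persists for small $A_\infty$. Since $\rho$ sends a parabolic element to one with eigenvalues $e^{\pm 2\pi}$, Goursat's lemma shows that $\Gamma$ is Zariski dense in $G$.

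The map $\pi^{-1}$ passes the curve test. For the first factor this follows from Theorem~\ref{bounded}. For the second, the jet of $\Xi v$ along an algebraic germ lies in the orbit of the algebraic jet $(\Xi^{-1}\nabla_r \Xi) \cdot \nabla_r v$. So $\chi$ is differential constructible.

However, for a general constant $v$, a suitable coordinate of $\Xi v$ near $x=0$ is $x^{2i}$ times a nonvanishing holomorphic function. Its argument is unbounded as $x \to 0^+$. Hence $\pi$ satisfies all of Scanlon's hypotheses except definability, which fails in every o-minimal structure and for every choice of $F$. When $A_\infty$ has nonzero eigenvalues, the singularity at infinity is moreover irregular.

\subsection{Coverings for which the conclusion fails}

The intrinsic geometry of $U$ is not enough. Let $\PGL_2$ act on the first factor of $\PP^1 \times \AA^1$, and let $U = \{(\tau,e^{\lambda(\tau)}) : \tau \in \fh\}$. Then $U$ is biholomorphic to a disc and $\Lambda \backslash U = X_0$. The second coordinate is an invariant which descends to $e^x$, so the curve test fails.

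Nor can contraction be weakened to boundedness of the lengths of the arcs. Let $\mathcal{E} = \CC^\times/2^\ZZ$, let $G$ be trivial, and take $X = U = \CC^\times \times \mathcal{E}$ inside $Y = \PP^1 \times \mathcal{E}$, with $\pi(x,p) = (x,p-[x])$. At each cusp the images of small circles have bounded length. Yet $\chi = \pi^{-1}$ is not constructible on constant points, since $[x]=0$ exactly on $2^\ZZ$. This $\pi$ is definable in the d-minimal structure $(\RR_{\mathrm{an}},2^\ZZ)$ \cite{Miller}. So o-minimality in Scanlon's theorem cannot be replaced by d-minimality.

\section{Concluding remarks and questions}
\label{cq}

\subsection{Irregular singularities}

Theorem~\ref{main} allows irregular singularities, but its conditions involve jets. The conditions of Section~\ref{cusps} involve only values, but they force regularity.

\begin{question}
Can the cusps whose differential invariants are meromorphic at the puncture be characterized by the growth and value distribution of $\phi$ alone?
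\end{question}

\subsection{Birational monodromy}

Lemma~\ref{trdeg} does not mention a group, while Proposition~\ref{spread} makes essential use of homogeneity under an algebraic group.

\begin{question}
Is there an analogue of Theorem~\ref{main} when $\Gamma$ acts on $Y$ by birational transformations which lie in no algebraic group?
\end{question}

\end{document}
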